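# SHARP RATES FOR BRANCHING PARTICLE FILTERS WITH FREQUENT OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

A Markov signal in $\mathbb R^{d_1}$ is observed in noise every $\varepsilon$ units of time, and its unnormalized filter is approximated by the branching algorithm of Kouritzin and Sun with $n$ initial particles. We show that the root mean square error has exact order $\varepsilon^{-1/4}n^{-1/2}$ in every Sobolev norm of index $\gamma<-d_1/2$, and we find the exact order of all higher moments. The upper bounds hold for every Markov signal, every bounded measurable sensor function and all $\varepsilon$ and $n$. Under a mild path condition they also hold for the supremum over time. The lower bound shows that the published factor $\varepsilon^{-1/8}$ is incorrect. We then prove that the Hairer–Weare version of the algorithm, which reuses its random numbers, has error $O(n^{-1/2})$ at each time, uniformly in $\varepsilon$ and in the same generality.

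**1. Introduction.** A branching particle filter simulates copies of an unobserved signal, and duplicates or removes them according to how well they explain the data. Every duplication or removal adds noise. When observations arrive quickly, one must know how this noise accumulates in order to choose the number of particles.

Kouritzin and Sun [6] studied this question for a scheme in which all particles have equal mass and few of them branch at any one observation. Their signal is Lévy-stable with index $\alpha$, and their sensor function is smooth and rapidly decreasing. Their main theorem states an error bound of order $\varepsilon^{-1/8}n^{-1/2}$ in Sobolev norms of index $\gamma<-(d_1/2+2\alpha)$, provided $\varepsilon^{1/2}n$ is bounded below. They estimate the supremum over time when $\alpha=2$, and leave more general signals and other particle filters for future work.

We take the signal $X$ to be any càdlàg Markov process in $\mathbb R^{d_1}$, not necessarily time-homogeneous. Let $h:\mathbb R^{d_1}\to\mathbb R^{d_2}$ be bounded and measurable, let $V$ be a standard Brownian motion independent of $X$, and put $t_k=k\varepsilon$. The observations are

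$$Y_{t_k}=Y_{t_{k-1}}+\varepsilon h(X_{t_k})+V_{t_k}-V_{t_{k-1}},\qquad Y_0=0. \tag{1}$$

Write $\mu_t$ for the unnormalized filter, and $\mu^n_t$ for the measure giving mass $1/n$ to each particle alive at time $t$. For the scheme of [6] we prove, for small $\varepsilon$ and under a nondegeneracy condition, that

$$E^{1/2}\{\|\mu^n_t-\mu_t\|_\gamma^2\}\asymp(\varepsilon^{1/2}n)^{-1/2}\qquad\text{for all }n\ge1\text{ and }\gamma<-d_1/2. \tag{2}$$

Moreover, as $\varepsilon\to0$, the error tends to zero in probability if and only if $\varepsilon^{1/2}n\to\infty$.

A better rate therefore requires a change in the algorithm. We show that a small change proposed by Hairer and Weare [4] removes the power of $\varepsilon$ from (2) altogether. In their version a particle keeps the uniform variable that decides its survival, instead of drawing a new one at each step. The particles still have equal mass, and their expected number is unchanged. Bounds uniform in the time step were proved for this scheme in [5] for a random walk with a linear potential. Our proof covers every Markov signal. It rests on an exact formula for the mean progeny of a particle.

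**2. Notation, algorithms and results.** We fix $T>0$ and $\gamma<-d_1/2$, and let $0<\varepsilon\le1$. All times lie in $[0,T]$. The positive constant $c$ may change from line to line. It may depend on $T$, $\gamma$, $h$, the law of $X$ and the exponents in the statement at hand, but never on $\varepsilon$ or $n$. For a finite signed measure $\lambda$ with Fourier transform $\hat\lambda$, we write

$$\langle\lambda,\varphi\rangle=\int\varphi\,d\lambda,\qquad \|\lambda\|_\gamma^2=\int_{\mathbb R^{d_1}}|\hat\lambda(y)|^2(1+|y|^2)^\gamma\,dy .$$

Let $\xi$ be a copy of $X$ independent of $(X,V)$, and define

$$g_k(x)=\exp\Big\{h(x)'(Y_{t_k}-Y_{t_{k-1}})-\frac{\varepsilon|h(x)|^2}2\Big\},\qquad W_t=\prod_{0<t_k\le t}g_k(\xi_{t_k}),\qquad \Lambda=\frac{\max_tW_t}{\min_tW_t}.$$

We write $E^Y$ for expectation over $\xi$ and the simulation, with the observations held fixed. We write $E_k$ when the path of $\xi$ on $[0,t_k]$ is also held fixed. The unnormalized filter is given by $\langle\mu_t,\varphi\rangle=E^Y\{W_t\varphi(\xi_t)\}$. By Bayes' rule, $\pi_t=\mu_t/\langle\mu_t,1\rangle$ is the law of $X_t$ given the observations up to time $t$. Time increments are measured by

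$$\omega(s,t)=\varepsilon^{1/2}\big(\lfloor t/\varepsilon\rfloor-\lfloor s/\varepsilon\rfloor\big)^{1/2},\qquad \rho(s,t)=E^{1/2}\{\|\delta_{X_t}-\delta_{X_s}\|_\gamma^2\}.$$

The two lemmas of this section are standard, and are proved in the Appendix.

LEMMA 1. *Let $r\ge1$. Conditionally on $X$ and $\xi$, with nonrandom constants,*

$$|Eg_k(x)-1|\le c\varepsilon,\qquad \|g_k(x)-1\|_{L^r}\le c\varepsilon^{1/2},\qquad \|\Lambda\|_{L^r}\le c,\qquad \Big\|\max_{s\le u\le t}|W_u-W_s|\Big\|_{L^r}\le c\,\omega(s,t).$$

By Minkowski's integral inequality, every path functional $F\ge0$ that does not depend on $Y$ therefore satisfies

$$\|E^Y\{\Lambda F(\xi)\}\|_{L^r}\le c\,EF(\xi). \tag{3}$$

We describe the two schemes, Algorithms A and T, together. All uniform variables below are drawn independently.

1. Start $n$ independent particles with the law of $X_0$. Give each a *ticket* $\theta$, uniform on $(0,1)$.
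2. For $k=1,2,\dots$:
   - (a) Move the particles independently from $t_{k-1}$ to $t_k$ with the dynamics of $X$ (*Motion*).
   - (b) For a particle at $x$ with ticket $\theta$, put $g=g_k(x)$.
     - (i) If $\theta>g$, remove it. Otherwise change its ticket to $\theta/g$ (*Survival*).
     - (ii) If $g>1$, add $\lfloor g+U\rfloor-1$ newborns at $x$, where $U$ is uniform on $(0,1)$. Give them tickets uniform on $(1/g,1)$ (*Birth*).
   - (c) In Algorithm A only, replace every ticket by a fresh uniform variable on $(0,1)$ (*Refresh*).

Algorithm T is that of [4], where this relation between the two schemes is also observed. In Algorithm A, a particle leaves $\nu$ particles, where $\nu$ has the law of $\lfloor g+U\rfloor$. This is the scheme of [6]. The mean of $\nu$ is $g$, and its variance is

$$v(g)=(g-\lfloor g\rfloor)(1-g+\lfloor g\rfloor)\le|g-1|.$$

We give each particle a trajectory on all of $[0,T]$. It agrees with that of the parent up to birth, and we let it run on after the particle dies. For a path functional $F$, we define $\langle\mu^n_t,F\rangle$ by summing over the trajectories of the particles alive at $t$, and we put $\langle\mu_t,F\rangle=E^Y\{W_tF(\xi)\}$. Given $Y$, the families of the $n$ initial particles are independent and identically distributed. We write $Z_t$ for the counting measure of one family.

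LEMMA 2. *For either algorithm and any $F\ge0$, which may depend on $Y$,*

$$E^Y\Big\{\sum F(x,\theta)\Big\}=E^Y\Big\{W_t\int_0^1F(\xi,\theta)\,d\theta\Big\}, \tag{4}$$

*where the sum runs over the trajectories and tickets of the members of one family alive at $t$. In particular, $E^Y\mu^n_t=\mu_t$.*

The first of the following conditions is used only for suprema over time, and the second only for lower bounds.

**(R)** There are $C,q>0$ such that, for each $\eta\in(0,1]$, the interval $[0,T)$ can be divided into at most $C\eta^{-q}$ intervals $[s,t)$, each satisfying $E\{1\wedge\sup_{s\le u<t}|X_u-X_s|\}\le\eta$.

**(N$_t$)** The function $h$ is continuous, $t>0$, $X_t=X_{t-}$ almost surely, and $P\{h(X_t)\ne0\}>0$.

Condition (R) holds whenever the expectation in it is bounded by a constant times a positive power of $t-s$. This includes all Lévy processes, by the Lévy–Itô decomposition, and all diffusions with coefficients of linear growth and square integrable initial state.

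We now state the results. Put

$$D_t=\mu^n_t-\mu_t,\qquad N=\varepsilon^{1/2}n,\qquad R_p=N^{-1/2}+N^{-1+1/p}.$$

THEOREM 3. *Consider Algorithm* A, *and let $p\ge2$.*

(i) *For all $\varepsilon$, $n$ and $s\le t$,*

$$E^{1/p}\{\|D_t\|_\gamma^p\}\le cR_p, \tag{5}$$

$$E^{1/2}\{\|D_t-D_s\|_\gamma^2\}\le cN^{-1/2}\{\rho(s,t)+\omega(s,t)\}. \tag{6}$$

(ii) *Under* (R), *for all $\varepsilon$ and $n$,*

$$E^{1/p}\Big\{\sup_{t\le T}\|D_t\|_\gamma^p\Big\}\le cR_p. \tag{7}$$

(iii) (Sharpness.) *Under* (N$_t$), *there are $c_0,\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$ and all $n$,*

$$E^{1/p}\{\|D_t\|_\gamma^p\}\ge c_0R_p,\qquad P\{\|D_t\|_\gamma\ge c_0(1\wedge N^{-1/2})\}\ge c_0. \tag{8}$$

THEOREM 4. *Consider Algorithm* T, *and let $p\ge2$.*

(i) *For all $\varepsilon$, $n$ and $s\le t$,*

$$E^{1/p}\{\|D_t\|_\gamma^p\}\le cn^{-1/2}, \tag{9}$$

$$E^{1/2}\{\|D_t-D_s\|_\gamma^2\}\le cn^{-1/2}\{\rho(s,t)+\omega(s,t)\}^{1/2}. \tag{10}$$

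(ii) *Under* (R), *for every $\beta>0$ and all $\varepsilon$ and $n$,*

$$E^{1/p}\Big\{\sup_{t\le T}\|D_t\|_\gamma^p\Big\}\le c\,(n^{-1/2}+\varepsilon^{-\beta}n^{-1}). \tag{11}$$

Thus the supremum in (11) is of order $n^{-1/2}$ whenever $1/\varepsilon$ grows at most polynomially in $n$. This includes the whole range considered in [6]. We do not determine the exact order outside the polynomial range, but some dependence on $\varepsilon$ must remain there.

PROPOSITION 5. *Consider Algorithm* T *with $X\equiv0$, $d_2=1$ and $h(0)=1$. For each fixed $n$, $\sup_{t\le T}\|D_t\|_\gamma\to\infty$ in probability as $\varepsilon\to0$.*

Let $\pi^n_t=\mu^n_t/\langle\mu^n_t,1\rangle$, with $\pi^n_t=0$ if no particle is alive.

COROLLARY 6. (i) *The bounds* (5), (7), (9) *and* (11) *remain true with $\pi^n_t-\pi_t$ in place of $D_t$ and $N^{-1/2}$ in place of $R_p$.*

(ii) *Consider Algorithm* A. *Assume* (N$_t$), *and suppose that $h$ is nonzero at two distinct points of the support of the law of $X_t$. For each $\Xi>0$ there are $c_0,\varepsilon_0>0$ such that*

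$$P\{\|\pi^n_t-\pi_t\|_\gamma\ge c_0N^{-1/2}\}\ge c_0\qquad\text{whenever }\varepsilon\le\varepsilon_0\text{ and }N\ge\Xi.$$

REMARK 7. A Brownian signal and any nonzero smooth, rapidly decreasing $h$ satisfy (N$_t$). Since $E\|D_0\|_\gamma^2\le c/n$, the bound (8) contradicts Theorem 4(i) of [6], as well as Corollary 5(i) there for $\beta<1/4$. Corollary 6(ii) shows that the condition $\inf\varepsilon^{1/2}n>0$ does not ensure convergence. The discrepancy can be traced to the first inequality of [6, (33)]. The number of summands appears there to the power $r-1$, whereas Jensen's inequality gives the power $r$. The statements of [6] for fixed $\varepsilon$ are correct and follow from (7).

For a stable signal with characteristic exponent $\Psi$,

$$\rho(s,t)^2\le2(t-s)\int|\Psi(y)|(1+|y|^2)^\gamma dy,$$

and the integral is finite when $\gamma<-(d_1+\alpha)/2$. In this case (6) improves the time exponent of [6] from $1/4$ to $1/2$. Also, by (10), Algorithm T satisfies the main inequality [6, (12)] with the factor $\varepsilon^{-1/8}$ deleted and with no restriction on $\varepsilon$ and $n$.

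REMARK 8. The quantity $\varepsilon^{1/2}n$ has appeared before. For diffusion signals with continuous observations, and a branching interval tied to $n$, Crisan [2] found the exact mean square rate for a class of test functions, and Crisan and Xiong [3] proved a central limit theorem. Hairer and Weare [4] noted the $\varepsilon^{-1/2}$ growth of the second moment in a random walk example. Theorem 3 adds two-sided nonasymptotic bounds for all moments and all $n$, general signals and sensors, the supremum over time and the full Sobolev range.

It is shown in [4] that Algorithm T is unbiased and has variance no larger than Algorithm A. Its behavior as $\varepsilon\to0$ is treated in [5], rigorously for the random walk example and heuristically for diffusions. Proposition 5 is an analogue of the exceptional times found there. Lemma 14 below gives moment bounds uniform in $\varepsilon$ for any Feynman–Kac weights for which $\Lambda$ has bounded moments.

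One can also avoid the loss in $\varepsilon$ by carrying unequal weights and resampling at macroscopic intervals [7]. The small-step results in [1] and [10] concern different models, with weights $1+O(\varepsilon)$ and with counting observations, respectively.

REMARK 9. The range of $\gamma$ is optimal. If the law of $X_t$ has no atoms, then $D_t$ has an atom whenever a particle is alive. By Wiener's theorem, the average of $|\hat D_t|^2$ over large balls then has a positive limit. Hence $\|D_t\|_\gamma=\infty$ for $\gamma\ge-d_1/2$.

Condition (R) cannot simply be dropped, even when $h=0$. Let $U$ be uniform on $[0,1]$, with binary digits $U_i$. Let $\chi_i$ be tent functions of height $1/\log\log(i+16)$, with disjoint supports accumulating only at $T$. Then $X_t=(U,\sum_iU_i\chi_i(t))$ is a continuous Markov process. With probability at least $1-e^{-1}$, there is an $i\le2^n$ for which all $n$ particles have $i$th digit one. Testing against the second coordinate at the peak of $\chi_i$ gives $\sup_t\|D_t\|_\gamma\ge c/\log(n+1)$ on this event.

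## 3. Proofs of Theorems 3 and 4 and Corollary 6.

### 3.1. *Auxiliary results.*

Let $H$ be the Hilbert direct sum of $\mathbb R$ and the Sobolev space with norm $\|\cdot\|_\gamma$. For a trajectory $x$, put $\Phi_t(x)=(1,\delta_{x_t})\in H$, and scale the norm $|\cdot|$ of $H$ so that $|\Phi_t|=1$. We prove the upper bounds for $\langle D_t,\Phi_t\rangle$. They then control both $\|D_t\|_\gamma$ and $|\langle D_t,1\rangle|$.

We use two standard inequalities for $H$-valued variables and $r\ge2$ (see [9]). For martingale differences $d_k$, the Burkholder and Minkowski inequalities give

$$\Big\|\max_m\Big|\sum_{k\le m}d_k\Big|\Big\|_{L^r}\le c\Big(\sum_k\|d_k\|_{L^r}^2\Big)^{1/2}. \tag{12}$$

For independent centered $d_k$, Rosenthal's inequality states that

$$E\Big|\sum_kd_k\Big|^r\le c\Big(\sum_kE|d_k|^2\Big)^{r/2}+c\sum_kE|d_k|^r. \tag{13}$$

LEMMA 10. *Let $\zeta_1,\dots,\zeta_\ell$ be $H$-valued and independent given $Y$. Suppose that $\|\zeta_i\|_{L^r}\le c(r)$ and $\|E^Y|\zeta_i|\|_{L^r}\le c(r)\eta$ for all $i$ and $r$. Then, for $r\ge2$,*

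$$\Big\|\frac1\ell\sum_i(\zeta_i-E^Y\zeta_i)\Big\|_{L^r}\le c\,(\eta^{1/4}\ell^{-1/2}+\ell^{-1+1/r}).$$

PROOF. Since $E^Y|\zeta_i|^2\le(E^Y|\zeta_i|)^{1/2}(E^Y|\zeta_i|^3)^{1/2}$, we have $\|E^Y|\zeta_i|^2\|_{L^{r/2}}\le c\eta^{1/2}$. Apply (13) given $Y$, and then Minkowski's inequality. □

Assume (R) for the next lemma. If $0<\kappa\le1$ and $\kappa<-\gamma-d_1/2$, the definition of the norm gives $\|\delta_x-\delta_y\|_\gamma\le c(1\wedge|x-y|)^\kappa$. Hence, after increasing $q$, there is for each $j\ge0$ a partition $\mathcal P_j$ of $[0,T)$ into at most $c2^{qj}$ cells $[s,t)$ such that

$$E\sup_{s\le u<t}|\Phi_u(\xi)-\Phi_s(\xi)|\le2^{-j},\qquad \sup_{s\le u<t}\omega(s,u)\le2^{-j}. \tag{14}$$

To construct it, apply (R) with $\eta$ a small multiple of $2^{-j/\kappa}$. Then make further cuts at the multiples of $\varepsilon\lceil4^{-j}/\varepsilon\rceil$, which at most doubles the oscillations. If $4^{-j}\le\varepsilon$, no cell has an observation time in its interior.

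The following is a conditional form of chaining with brackets, a familiar technique for empirical processes (cf. [8]).

LEMMA 11. *Let $f_1,\dots,f_\ell$ be right-continuous $H$-valued processes, independent given $Y$, and let $2^J\ge\ell$. Suppose that, for all $i$ and $r$:*

(a) *$\|f_i(t)\|_{L^r}\le c(r)$ for all $t$;*

(b) *$\|E^Y|f_i(u)-f_i(s)|\|_{L^r}\le c(r)2^{-j}$ whenever $u\in[s,t)\in\mathcal P_j$;*

(c) *for each $[s,t)\in\mathcal P_J$, the variable $o_i=\sup_{s\le u<t}|f_i(u)-f_i(s)|$ satisfies $\|o_i\|_{L^r}\le c(r)$ and $\|E^Yo_i\|_{L^r}\le c(r)2^{-J}$.*

*Then $G=\ell^{-1}\sum_i(f_i-E^Yf_i)$ satisfies, for all $p\ge2$ and $\beta>0$,*

$$\Big\|\sup_{t\le T}|G(t)|\Big\|_{L^p}\le c\,(\ell^{-1/2}+2^{\beta J}\ell^{-1}).$$

PROOF. Choose $r\ge p$ with $(q+1)/r\le\beta\wedge\frac18$. Lemma 10 with $\eta=1$ gives $\|G(t)\|_{L^r}\le c\ell^{-1/2}$ for each $t$. This deals with $T$ and with the endpoints of $\mathcal P_0$.

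For $u<T$, let $s_J$ be the left endpoint of its cell in $\mathcal P_J$. Recursively, let $s_j$ be the left endpoint of the cell of $\mathcal P_j$ containing $s_{j+1}$. As $u$ varies, there are at most $c2^{qj}$ pairs $(s_j,s_{j+1})$. By Lemma 10,

$$\sum_{j<J}\big\|\max|G(s_{j+1})-G(s_j)|\big\|_{L^r}\le c\sum_{j<J}2^{qj/r}\big(2^{-j/4}\ell^{-1/2}+\ell^{-1+1/r}\big).$$

Within a cell of $\mathcal P_J$,

$$|G(u)-G(s_J)|\le\Big|\frac1\ell\sum_i(o_i-E^Yo_i)\Big|+\frac2\ell\sum_iE^Yo_i .$$

By Lemma 10 again, the maximum of the right side over the cells has $L^r$ norm at most

$$c\,2^{qJ/r}\big(2^{-J/4}\ell^{-1/2}+\ell^{-1+1/r}+2^{-J}\big).$$

Since $\ell\le2^J$, both bounds have the required order. □

For Algorithm A and a functional $\psi$ of the trajectory on $[0,t_k]$, put

$$\Delta_k(\psi)=\frac1n\sum_i(\nu_i-1)\psi(x^i).$$

Here $x^i$ are the trajectories of the particles alive just before $t_k$, and $\nu_i$ are the numbers of particles they leave.

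LEMMA 12. *Consider Algorithm* A *and let $r\ge2$. Let $\psi_k$ be $H$-valued functionals of the trajectory on $[0,t_k]$ that do not depend on $Y$ and satisfy $|\psi_k|\le2$. Then*

$$\Big\|\max_{s\le u\le t}\Big|\sum_{s<t_k\le u}\Delta_k(\psi_k)\Big|\Big\|_{L^r}\le c\,\omega(s,t)(1+N^{-1+1/r}). \tag{15}$$

*In particular, $\|\sup_t\langle\mu^n_t,1\rangle\|_{L^r}\le c(1+N^{-1+1/r})$.*

PROOF. We work conditionally on $X$. Put $m_k=\langle\mu^n_{t_k},1\rangle$. Then $Em_k\le c$ by Lemmas 1 and 2. Let $\mathcal F_k$ be generated by the observations and branchings before $t_k$, and by the motion up to $t_k$. Lemma 1 gives

$$|E\{\Delta_k(\psi_k)\mid\mathcal F_k\}|\le c\varepsilon m_{k-1}.$$

Write $\nu_i-1=(g-1)+(\nu_i-g)$ with $g=g_k(x^i_{t_k})$. Apply Minkowski's inequality to the sum of the first terms. Apply (13), given $\mathcal F_k$ and $Y_{t_k}$, to the sum of the second terms, using $|\nu_i-g|\le1$ and $v(g)\le|g-1|$. With $m=m_{k-1}$, Lemma 1 yields

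$$\begin{aligned}E\{|\Delta_k(\psi_k)|^r\mid\mathcal F_k\}&\le c\big\{\varepsilon^{r/2}m^r+(m\varepsilon^{1/2}/n)^{r/2}+m\varepsilon^{1/2}n^{1-r}\big\}\\&=c\,\varepsilon^{r/2}\big\{m^r+(m/N)^{r/2}+mN^{1-r}\big\}.\end{aligned}$$

The middle term is at most the first if $m\ge1/N$, and at most the last otherwise. Hence

$$\|\Delta_k(\psi_k)\|_{L^r}\le c\varepsilon^{1/2}\big(\|m_{k-1}\|_{L^r}+N^{-1+1/r}\big).$$

Apply (12) to the centered terms and the Cauchy–Schwarz inequality to the sum of the conditional means. The square of the left side of (15) is then at most

$$c\,\varepsilon\sum_{s<t_k\le t}\big(\|m_{k-1}\|_{L^r}^2+N^{-2+2/r}\big). \tag{16}$$

Taking $\psi_k$ constant and $s=0$, the discrete Gronwall inequality gives $\|m_k\|_{L^r}\le c(1+N^{-1+1/r})$. Substituting this in (16) proves (15). □

### 3.2. *Proof of Theorem 3.*

(a) *Moments at a fixed time.* If $N<1$, then (5) and (7) follow from Lemma 12 and the bound $|\langle D_t,\Phi_t\rangle|\le\langle\mu^n_t,1\rangle+E^Y\Lambda$.

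Suppose that $N\ge1$. Divide the initial particles as evenly as possible into

$$\ell=\big\lfloor n/\lceil\varepsilon^{-1/2}\rceil\big\rfloor\ge N/4$$

groups. Their sizes satisfy $\varepsilon^{-1/2}\le n_i\le2n/\ell$. Let $\lambda^i$ be the copy of $\mu^{n_i}$ generated by group $i$, and put

$$f_i(t)=\frac{\ell n_i}n\langle\lambda^i_t,\Phi_t\rangle .$$

These processes are independent given $Y$, and $\ell^{-1}\sum_i(f_i-E^Yf_i)(t)=\langle D_t,\Phi_t\rangle$. By Lemma 12, $\sup_t|f_i(t)|$ has bounded moments of every order. Lemma 10 with $\eta=1$ gives (5).

(b) *The supremum.* Fix a group, write $\lambda=\lambda^i$, and define $\Delta_k$ with respect to this group. For $[s,t)\in\mathcal P_j$ and $s\le u\le t$, put

$$O_u=\sup\{|\Phi_{u'}-\Phi_s|:s\le u'\le u,\ u'<t\}.$$

Let $u_0<\dots<u_m$ consist of $s$, $t$ and the observation times between them. For $s\le u<t$,

$$|\langle\lambda_u,\Phi_u\rangle-\langle\lambda_s,\Phi_s\rangle|\le\Big|\sum_{s<t_k\le u}\Delta_k(\Phi_s)\Big|+\langle\lambda_u,O_u\rangle,$$

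$$\langle\lambda_u,O_u\rangle\le\sum_{s<t_k\le u}\Delta_k(O_{t_k})+A,\qquad A=\sum_{a<m}\langle\lambda_{u_a},O_{u_{a+1}}-O_{u_a}\rangle .$$

By (14) and (15), the suprema over $u$ of the two sums over $k$ have $L^r$ norm at most $c2^{-j}$. Lemma 2 gives $E^YA\le E^Y\{\Lambda O_t(\xi)\}$, which has $L^r$ norm at most $c2^{-j}$ by (3) and (14). Therefore

$$\Big\|E^Y\sup_{s\le u<t}|f_i(u)-f_i(s)|\Big\|_{L^r}\le c2^{-j}\qquad\text{for every }j.$$

Lemma 11 with $J=\lceil\log_2\ell\rceil$ and $\beta=1/2$ now proves (7).

(c) *Second moments and increments.* Let $F$ be a bounded $H$-valued functional of the trajectory on $[0,t]$, possibly depending on $Y$. Write $g_k=g_k(\xi_{t_k})$ and $Q_kF=E_k\{F(\xi)W_t/W_{t_k}\}$. The conditional variance of $\langle Z_t,F\rangle$ given $Y$ is $nE^Y|\langle D_t,F\rangle|^2$. We claim that

$$nE^Y|\langle D_t,F\rangle|^2\ge\sum_{0<t_k\le t}E^Y\{W_{t_{k-1}}v(g_k)|Q_kF|^2\}, \tag{17}$$

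$$nE^Y|\langle D_t,F\rangle|^2\le E^Y\{W_t|F|^2\}+2\sum_{0<t_k\le t}E^Y\{W_{t_k}(g_k-1)^+|Q_kF|^2\}. \tag{18}$$

For (17), fix $Y$ and reveal the history of the family in chronological order. Revealing the numbers $\nu_i$ at $t_k$ changes the conditional mean of $\langle Z_t,F\rangle$ by $\sum_i(\nu_i-g_k(x^i_{t_k}))Q_kF(x^i)$. By Lemma 2, the second moment of this change is the $k$th summand. Orthogonality of martingale increments gives (17).

For (18), expand $|\langle Z_t,F\rangle|^2$ over ordered pairs of particles. The diagonal gives the first term. Pairs whose ancestral lines separate at $t_k$ contribute $E^Y\{W_{t_{k-1}}(g_k^2-g_k+v(g_k))|Q_kF|^2\}$, since $E\nu(\nu-1)=g^2-g+v(g)$. This last quantity is at most $2g(g-1)^+$, which proves (18).

Take $F=\Phi_t-\Phi_s$. By Jensen's inequality and Lemma 1, the $k$th summand of (18) has expectation at most $E\{\Lambda^2|g_k-1||F|^2\}\le c\varepsilon^{1/2}\rho(s,t)^2$. Hence

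$$E|\langle D_t,\Phi_t-\Phi_s\rangle|^2\le c\rho(s,t)^2/N.$$

Next, apply (15) to a single family. Conditional independence of the families gives

$$E|\langle D_t-D_s,\Phi_s\rangle|^2\le n^{-1}E|\langle Z_t-Z_s,\Phi_s\rangle|^2\le c\,\omega(s,t)^2/N.$$

Together these bounds prove (6).

(d) *The lower bound.* We treat two cases at once, the second for use in Corollary 6.

- In the first case, $x_1$ is a point in the support of the law of $X_t$ with $h(x_1)\ne0$, and $a=0$.
- In the second case, $x_1\ne x_2$ are two such points, and $a$ is any function of $Y$ with values in $[0,1]$.

Choose a vector $y$ with $h(x_i)'y\ne0$ for each $i$. By continuity, there are open balls $B\ni y$ and $B_i\ni x_i$ such that $|h(x)'z|\ge c$ for $x\in B_i$ and $z\in B$. We take the $B_i$ with disjoint closures. Let $\varphi$ be smooth and compactly supported, with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. In the second case we also require $\varphi=0$ on $B_2$.

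Since $X_t=X_{t-}$ almost surely, there is $\tau\in(0,t)$ such that $P\{\xi_u\in B_i\}\ge c$ for $t-\tau<u\le t$. Consider $t_k$ in this interval. Put $v_k=\varepsilon^{-1/2}v(g_k)$, which has bounded moments.

The event $\{\varepsilon^{-1/2}(V_{t_k}-V_{t_{k-1}})\in B\}$ has a fixed positive probability. On this event, for small $\varepsilon$ and all $x\in B_i$, we have $c\varepsilon^{1/2}\le|g_k(x)-1|\le1/2$, and so $v(g_k(x))\ge c\varepsilon^{1/2}$. In both cases $|\varphi-a|\ge1/2$ on at least one of the balls $B_i$. Since $\xi$ is independent of $(X,V)$,

$$E\{v_k|\varphi(\xi_{t_k})-a|\}\ge c_1>0 .$$

Let $F(x)=\varphi(x_t)-a$. Jensen's inequality and Lemma 1 give

$$\|Q_kF-(\varphi(\xi_{t_k})-a)\|_{L^2}\le c\tau^{1/2}+\|\varphi(\xi_t)-\varphi(\xi_{t_k})\|_{L^2}.$$

The right side is uniformly small when $\tau$ is small. After decreasing $\tau$, independently of $\varepsilon$ and $a$, we thus have $E\{v_k|Q_kF|\}\ge c_1/2$. By the Cauchy–Schwarz inequality,

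$$E\{W_{t_{k-1}}v_k|Q_kF|^2\}\ge\frac{(E\{v_k|Q_kF|\})^2}{E\{v_k/W_{t_{k-1}}\}}\ge c .$$

There are at least $\lfloor\tau/\varepsilon\rfloor$ such indices $k$. So, for small $\varepsilon$, (17) gives

$$E\langle D_t,\varphi-a\rangle^2\ge c/N. \tag{19}$$

Now take $a=0$ and put $S=\langle D_t,\varphi\rangle$. Then $|S|\le c\|D_t\|_\gamma$ and $E|S|\le c$. If $N\ge1$, the first bound in (8) is immediate from (19). If $N<1$, it follows from (19) and Hölder's inequality in the form

$$(ES^2)^{p-1}\le(E|S|)^{p-2}E|S|^p.$$

The same inequality with $p=4$, combined with (5) and (19), gives $E|S|\ge c(1\wedge N^{-1/2})$ for all $N$. Since $ES=0$, the negative part satisfies $ES^-=E|S|/2$. Also $S^-\le|S|\wedge\langle\mu_t,1\rangle$, so $\|S^-\|_{L^2}\le c(1\wedge N^{-1/2})$. The Paley–Zygmund inequality for $S^-$ gives the second bound in (8). □

### 3.3. *Proof of Theorem 4.*

We first study one family under Algorithm T. Fix $t$, put $l=\lfloor t/\varepsilon\rfloor$, and define

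$$w_k=W_{t_k},\qquad L_k=\min_{k\le i\le l}w_i,\qquad a_k=\frac{(L_k-w_{k-1})^+}{w_{k-1}} .$$

Since $L_{k-1}=w_{k-1}\wedge L_k$, the numerator of $a_k$ equals $L_k-L_{k-1}$. The numerators telescope, and so

$$\sum_{k=1}^la_k\le\Lambda. \tag{20}$$

The $a_k$ will play the part of the terms $(g_k-1)^+$ in (18), whose sum is of order $\varepsilon^{-1/2}$. This is where the power of $\varepsilon$ is saved. In what follows, a particle counts among its own descendants.

LEMMA 13. *Suppose that a particle has ticket $\theta$ after step $k\le l$, and that its trajectory agrees with $\xi$ up to $t_k$. For a path functional $F\ge0$, the conditional mean of the sum of $F$ over its descendants alive at $t$ is*

$$E_k\Big\{F(\xi)\frac{w_l}{L_k}1_{\{\theta w_k\le L_k\}}\Big\}. \tag{21}$$

PROOF. We use backward induction, the case $k=l$ being trivial. Consider a particle with ticket $\theta$ after step $k-1$, and put $g=w_k/w_{k-1}$. If it survives step $k$, its new ticket $\theta'$ satisfies $\theta'w_k=\theta w_{k-1}$. Survival is implied by $\theta w_{k-1}\le L_k$. If $g>1$, the tickets of its newborns have intensity $g\,d\theta'$ on $(1/g,1)$, and

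$$g\int_{1/g}^11_{\{\theta'w_k\le L_k\}}\,d\theta'=a_k. \tag{22}$$

If $g\le1$, there are no newborns and $a_k=0$. By the tower property, it remains to check that

$$\frac1{L_k}\big(1_{\{\theta w_{k-1}\le L_k\}}+a_k\big)=\frac1{L_{k-1}}1_{\{\theta w_{k-1}\le L_{k-1}\}} .$$

If $L_k\le w_{k-1}$, then $a_k=0$ and $L_{k-1}=L_k$. Otherwise both sides equal $1/w_{k-1}$. □

LEMMA 14. *For each integer $p\ge1$, $E\langle Z_t,1\rangle^p\le c$, uniformly in $t$ and $\varepsilon$.*

PROOF. For the particle in Lemma 13, let $M^p_k(\theta)$ be the conditional $p$th moment of its number of descendants alive at $t$. We construct variables $\Gamma_p=\Gamma_p(\xi,Y)\ge1$, with all moments bounded uniformly in $t$ and $\varepsilon$, such that

$$M^p_k(\theta)\le E_k\{\Gamma_p1_{\{\theta w_k\le L_k\}}\}\qquad\text{for all }k\text{ and }\theta. \tag{23}$$

The lemma follows on taking $k=0$. By (21), we may take $\Gamma_1=\Lambda$.

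Let $p\ge2$. Consider a particle entering step $k$ with weight factor $g$, and let $b$ be its number of newborns. Then $b\le g$, and $b$ has mean $(g-1)^+$. Its number of descendants at $t$ is $S_0+\dots+S_b$, where $S_0$ comes from the particle itself after step $k$ and the other terms come from the newborns. These terms are conditionally independent.

Expand $(S_0+\dots+S_b)^p$ into pure powers $S_i^p$ and at most $b(1+g)^p$ mixed monomials. The latter occur only if $g>1$. Each of them contains a factor $S_i^m$ with $i\ge1$ and $1\le m\le p-1$. Since $S_i$ is an integer, $S_i^m\le S_i^{p-1}$. By (22) and the induction hypothesis, this factor has mean at most $(g-1)^{-1}E_k\{\Gamma_{p-1}a_k\}$. There are at most $p-1$ other factors, each with mean at most $E_k\Gamma_{p-1}$. Averaging over $b$, the mixed monomials have total conditional mean at most $E_k\{\Gamma'a_k\}$, where

$$\Gamma'=(2\Lambda)^p\,\Gamma_{p-1}\max_{i\le l}(E_i\Gamma_{p-1})^{p-1}.$$

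Now start after step $j$, and expand the pure powers in this way at each of the steps $j+1,\dots,l$. The pure powers left at the end sum to the number of descendants. The mixed monomials from step $k$ are summed over the descendants alive at $t_{k-1}$. Apply Lemma 13 with $t_{k-1}$ in place of $t$, remove $E_k$ by the tower property, and bound the ratio of weights by $\Lambda$. This gives

$$M^p_j(\theta)\le M^1_j(\theta)+\sum_{k=j+1}^lE_j\big\{\Lambda\Gamma'a_k1_{\{\theta w_j\le\min_{j\le i<k}w_i\}}\big\}.$$

If $a_k>0$, then $L_k>w_{k-1}$, and so $\min_{j\le i<k}w_i=L_j$. By (20), inequality (23) therefore holds with $\Gamma_p=\Lambda+\Lambda^2\Gamma'$. This variable has bounded moments by Hölder's inequality and Doob's inequality for the martingale $i\mapsto E_i\Gamma_{p-1}$. □

LEMMA 15. *Let $0\le F\le1$, let $S=\sum F(x,\theta)$ be the sum in* (4), *and put $K=W_t\int_0^1F(\xi,\theta)\,d\theta$. Then $ES^2\le c\|K\|_{L^2}$.*

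PROOF. The diagonal terms of $S^2$ have mean at most $EK$. Any other pair of particles separates at a unique step $k$, at which the parent has $g>1$.

For a particle with ticket $\theta'$ after this step, let $u(\theta')$ be the conditional mean contribution of its descendants to $S$. Let $\bar u=g\int_{1/g}^1u(\theta')\,d\theta'$ be the mean contribution of all the newborns. Since $F\le1$, (21) and (22) give $\bar u\le E_k\{\Lambda a_k\}$. The number $b$ of newborns satisfies $Eb(b-1)\le(Eb)^2$, because $v(g)\le g-1$. Hence, for a parent with ticket $\theta$, the pairs separating at this step contribute at most

$$2\bar u\,u(\theta/g)+\bar u^2\le2E_k\{\Lambda a_k\}\,\big(u(\theta/g)+\bar u\big).$$

By Lemma 2, the parents have ticket intensity $w_{k-1}\,d\theta$. The same lemma, started at $t_k$, gives

$$w_{k-1}\int_0^1\big(u(\theta/g)+\bar u\big)\,d\theta=w_k\int_0^1u(\theta')\,d\theta'=E_kK.$$

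Summing over $k$ and using (20), we obtain

$$ES^2\le EK+2\sum_kE\{\Lambda a_kE_kK\}\le EK+2E\Big\{\Lambda^2\max_kE_kK\Big\}.$$

The Cauchy–Schwarz and Doob inequalities complete the proof. □

We can now prove the theorem. Let $f(t)=\langle Z_t,\Phi_t\rangle$, and let $f_1,\dots,f_n$ be its copies for the $n$ families. Lemmas 10 and 14, with $\ell=n$ and $\eta=1$, give (9).

For $s\le t$, we have

$$|f(t)-f(s)|\le S_1+S_2+2S_3 .$$

Here $S_1$ counts the particles alive at $t$ and born after $s$, $S_2$ counts those alive at $s$ and dead by $t$, and $S_3=\frac12\langle Z_t,|\Phi_t-\Phi_s|\rangle$.

Evaluate $W$ and $\underline W=\min_{s\le u\le t}W_u$ along each particle's own trajectory. The product of its ticket and $W$, which we call its *level*, is constant during its life. The particle dies when $W$ falls below its level, and a particle born at $t_k$ has level greater than $W_{t_{k-1}}$. Thus $S_1$ counts the particles at time $t$ with $\theta W_t>\underline W$, and $S_2$ counts those at time $s$ with $\theta W_s>\underline W$. All three sums have the form considered in Lemma 15, with

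$$K_1=W_t-\underline W,\qquad K_2=W_s-\underline W,\qquad K_3=\tfrac12W_t|\Phi_t(\xi)-\Phi_s(\xi)|.$$

Lemmas 1 and 15 give $E|f(t)-f(s)|^2\le c\{\omega(s,t)+\rho(s,t)\}$. Conditional independence of the families proves (10).

Finally, assume (R). Let $J\ge0$ be the least integer with $2^J\ge n\vee\varepsilon^{-1/2}$. We check the hypotheses of Lemma 11.

- Hypothesis (a) is Lemma 14.
- Hypothesis (b) follows from $E^YS_i=E^YK_i$, Lemma 1, (3) and (14).
- No branching occurs in the interior of a cell $[s,t)$ of $\mathcal P_J$. So the oscillation of $f$ there is at most $\langle Z_s,\sup_{s\le u<t}|\Phi_u-\Phi_s|\rangle$. Hypothesis (c) follows from Lemmas 2 and 14, (3) and (14).

We may assume $\beta\le1/2$. Then $2^{\beta J}n^{-1}\le c(n^{-1/2}+\varepsilon^{-\beta}n^{-1})$, and (11) follows. □

### 3.4. *Proof of Corollary 6.*

Whether or not any particle is alive,

$$\pi^n_t-\pi_t=\frac{D_t-\langle D_t,1\rangle\pi^n_t}{\langle\mu_t,1\rangle}.$$

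By Jensen's inequality, $1/\langle\mu_t,1\rangle\le E^Y\Lambda$. Hence

$$\|\pi^n_t-\pi_t\|_\gamma\le c\min\{1,\ |\langle D_t,\Phi_t\rangle|\,E^Y\Lambda\}.$$

Part (i) follows from the Cauchy–Schwarz inequality and the bounds already proved, with $2p$ in place of $p$. For Algorithm A with $N<1$, the constant bound suffices.

For (ii), use the second case of (19) with $a=\langle\pi_t,\varphi\rangle$. The variable

$$S=\langle D_t,\varphi-a\rangle=\langle\mu^n_t,1\rangle\langle\pi^n_t-\pi_t,\varphi\rangle$$

satisfies $ES^2\ge c/N$ and, for $N\ge\Xi$, $ES^4\le c(\Xi)/N^2$. By the Paley–Zygmund inequality, $P\{|S|\ge c_1N^{-1/2}\}\ge c_1$ for some $c_1>0$. By Markov's inequality, $P\{\langle\mu^n_t,1\rangle>C\}\le c_1/2$ for a sufficiently large constant $C$. Part (ii) follows. □

## APPENDIX: PROOFS OF LEMMAS 1 AND 2 AND PROPOSITION 5

PROOF OF LEMMA 1. Condition on $X$ and $\xi$. Then $Eg_k(x)=\exp\{\varepsilon h(x)'h(X_{t_k})\}$, and $\log g_k(x)$ is Gaussian with mean and variance $O(\varepsilon)$. This gives the first two bounds. The increments of $\log W$ are independent. Doob's inequality for the associated exponential martingales therefore bounds all moments of $\max W$ and $\max W^{-1}$, and hence of $\Lambda$. Also $\|\max_{s\le u\le t}|\log(W_u/W_s)|\|_{L^r}\le c\,\omega(s,t)$ for every $r$. The last bound follows from $|W_u-W_s|\le\Lambda|\log(W_u/W_s)|$. □

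PROOF OF LEMMA 2. It suffices to check that step 2(b) turns the ticket intensity $d\theta$ on $(0,1)$ into $g\,d\theta$ on $(0,1)$. For $g\le1$ this is a change of variables. For $g>1$, the survivors supply density $g$ on $(0,1/g)$, and the newborns supply density $(g-1)/(1-1/g)=g$ on $(1/g,1)$. Step 2(c) preserves a uniform intensity. Induction on $k$ and the Markov property give (4). □

PROOF OF PROPOSITION 5. All particles sit at the origin and share the weights $w_k=\exp\{V_{t_k}+t_k/2\}$, and $\mu_t=W_t\delta_0$. Since $\max W$ is bounded in probability, it suffices to prove that $\sup_t\langle Z_t,1\rangle\to\infty$ in probability for one family.

Call the family *$(m,a)$-large* when its initial particle and $m-1$ other members are alive with tickets at most $e^{-a}$. We claim that for each $m\ge1$ and $\eta>0$ there is $a>0$ with the following property: for all small $\varepsilon$, the family is $(m,a)$-large at some time $t_k\le\eta$ with probability at least $1-\eta$. For $m=1$, take time zero.

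For the induction step, restart at the first time at which the family is $(m,a)$-large. Let $\delta\le a/2$ be small and let $\varepsilon\le\delta^2$. Consider the next $\lceil\delta^{-3/2}\rceil$ windows of $\lceil\delta^2/\varepsilon\rceil$ steps each. Their total duration is $O(\delta^{1/2})$. So, with probability tending to one as $\delta\to0$, uniformly in $\varepsilon\le\delta^2$, the process $\log W$ moves by less than $a/2$ during this time. On that event the $m$ particles stay alive with tickets at most $e^{-\delta}$. To keep the windows independent, we draw the potential newborns of the initial particle at every step, whether or not it is alive.

Call a window $[t_j,t_l]$ *good* if $w_l\ge e^{2\delta}w_j$ and $\max w\le2\min w$ on it. For small $\delta$, this has probability at least an absolute constant. In a good window, put

$$L_i'=e^{-\delta}w_l\wedge\min_{i\le k\le l}w_k .$$

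Given $W$, step $i$ produces a newborn of the initial particle with level at most $L_i'$ with probability

$$\frac{(L_i'-w_{i-1})^+}{w_{i-1}}=\frac{L_i'-L_{i-1}'}{w_{i-1}},$$

independently for different $i$. Such a newborn is alive at $t_l$ with ticket at most $e^{-\delta}$. These probabilities sum to at least $(e^{-\delta}w_l-w_j)/(2w_j)\ge\delta/2$.

Each window therefore produces such a newborn with probability at least $c\delta$, independently of the others. The probability that none does is at most $\exp\{-c\delta^{-1/2}\}$. Thus, with probability close to one, the family becomes $(m+1,\delta)$-large within a further time $O(\delta^{1/2})$. This proves the claim and the proposition. □
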